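\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}
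\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\curl}{curl}
\newcommand{\proofstep}[1]{\medskip\noindent\textit{#1}}

\title[A short proof of higher integrability]{A short proof of higher integrability\\ for PDE-constrained measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Arroyo-Rabasa, De~Philippis, Hirsch, Rindler and Skorobogatova. It concerns measures solving a constant-coefficient system $\Acal\mu=\sigma$ of order $k$ in $\Omega\subset\R^d$, with the polar of $\mu$ confined to a convex cone close to a subspace on which $\Acal$ is elliptic, and it asserts that
\[
\|\mu\|_{\Lrm^p(\Omega')}\lesssim|\mu|(\Omega)+|\sigma|(\Omega),\qquad \Omega'\Subset\Omega,
\]
whenever $1\le p<\infty$ and $p(d-k)<d$. The proof uses one constant-coefficient equation, one cut-off function and one integration by parts, and involves no iteration. It also shows that the admissible aperture of the cone does not depend on the domains.

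\vspace{4pt}
\noindent\textsc{Keywords:} $\Acal$-free measure, wave cone, higher integrability, Fourier multiplier.

\vspace{4pt}
\end{abstract}

\maketitle

\section{Introduction}

Fix finite-dimensional Euclidean spaces $V$ and $W$, an integer $k\ge1$, and an operator
\[
\Acal=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad A_\alpha\in\Lin(V,W),
\]
on $\R^d$. Its \emph{symbol} and its \emph{wave cone} are
\[
\Abb(\xi):=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad
\Lambda_\Acal:=\bigcup_{\xi\in\R^d\setminus\{0\}}\ker\Abb(\xi).
\]
This note is about finite measures $\mu\in\Mcal(\Omega;V)$ and $\sigma\in\Mcal(\Omega;W)$ on an open set $\Omega\subset\R^d$ that are related by
\begin{equation}\label{eq:pde}
\Acal\mu=\sigma\qquad\text{in the sense of distributions on $\Omega$.}
\end{equation}

De~Philippis and Rindler~\cite{DR} proved that the polar $\frac{\di\mu}{\di|\mu|}$ lies in $\Lambda_\Acal$ almost everywhere with respect to the singular part of $|\mu|$. A solution whose polar avoids the wave cone is therefore a function, and one may ask how integrable this function is. Arroyo-Rabasa, De~Philippis, Hirsch, Rindler and Skorobogatova~\cite{ADHRS} answered the question for polars close to a subspace $L\subset V$ with
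\begin{equation}\label{eq:ell}
L\cap\Lambda_\Acal=\{0\}.
\end{equation}
Closeness alone gives no gain, as the examples of Astala, Faraco and Sz\'ekelyhidi~\cite{AFS} show. Under an additional convexity assumption, however, $\mu$ has the same subcritical integrability as if $\Acal$ were elliptic. Our aim is to prove this theorem in about a page.

\subsection*{Notation}
We write $p'$ for the exponent conjugate to $p$, and $\Acal^*:=(-1)^k\sum_{|\alpha|=k}A_\alpha^T\partial^\alpha$ for the formal adjoint of $\Acal$. The orthogonal projection of $V$ onto $L^\perp$ is denoted by $Q$, so that $\dist(v,L)=|Qv|$. The closed cone of aperture $\eps$ about $L$ is
\[
\Ccal_\eps(L):=\bigl\{v\in V:\ |Qv|\le\eps|v|\bigr\}.
\]

\begin{theorem}[Higher integrability, {\cite[Theorem~1.1]{ADHRS}}]\label{thm:main}
Assume~\eqref{eq:ell}. Let $1\le p<\infty$, and suppose that $p<d/(d-k)$ in case $k<d$. There is $\eps=\eps(p,d,\Acal,L)>0$ for which the following holds. Let $\mu$ and $\sigma$ solve~\eqref{eq:pde}, and suppose that
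\begin{equation}\label{eq:polar}
\frac{\di\mu}{\di|\mu|}\in\Kcal\quad\text{$|\mu|$-a.e.,}\qquad\text{for some convex set $\Kcal\subset\Ccal_\eps(L)$.}
\end{equation}
Then on every open set $\Omega'\Subset\Omega$ the measure $\mu$ has a density in $\Lrm^p(\Omega';V)$, and
\begin{equation}\label{eq:main}
\|\mu\|_{\Lrm^p(\Omega')}\le C\bigl(|\mu|(\Omega)+|\sigma|(\Omega)\bigr),
\end{equation}
where $C$ depends only on $p$, $d$, $\Acal$, $L$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

The same argument covers the homogeneous equation.

\begin{corollary}[$\Acal$-free measures, {\cite[Corollary~1.2]{ADHRS}}]\label{cor:free}
For $\sigma=0$, Theorem~\ref{thm:main} holds for all $1\le p<\infty$, whatever the values of $k$ and $d$.
\end{corollary}

\begin{remark}[On the statement]\label{rem:statement}
Our formulation is slightly stronger than that of~\cite{ADHRS}, where $\eps$ may depend on $\Omega'$. The hypothesis on $\Kcal$ is displayed there as $\dist(\Kcal\cap S_V,L)\le\eps$, with $S_V$ the unit sphere of $V$. For a cone $\Kcal$, this bound on the distance of its unit vectors from $L$ is the inclusion $\Kcal\subset\Ccal_\eps(L)$. For a general convex set the inclusion is what is meant: it is the assumption made in the introduction of~\cite{ADHRS} and in its proof, see~\cite[(6.1)]{ADHRS}, and Example~\ref{ex:slab} shows that it is needed.
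\end{remark}

The proof in~\cite{ADHRS} encodes the component $Q\mu$ in a measurable matrix field. This leads to an adjoint equation with rough coefficients, which is solved by a Neumann series. The resulting estimate for compactly supported solutions is then localized by an induction along a chain of nested domains and Sobolev exponents, with a smallness condition on $\eps$ at each stage.

We keep the general plan of~\cite{ADHRS}, which is to mollify and then to argue by duality with a generalized Laplacian. (Inverting an operator of the form $\Id$ plus a generalized Laplacian is already central to~\cite{DR}.) Two changes remove the rest of the construction.
\begin{enumerate}
\item We test with solutions of the \emph{constant-coefficient} equation
\[
\Acal^*\Acal w+Q(-\Delta)^kw+w=g,
\]
which is elliptic on all of $V$ precisely when~\eqref{eq:ell} holds. If $u$ is the mollified measure, the middle term sees only $Qu$, and so it is small.
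\item We localize with a power $\phi=\eta^{kd}$ of a cut-off function. All the errors caused by $\phi$ are then bounded by the geometric mean $\|\phi u\|_{\Lrm^p}^{1-1/d}\|u\|_{\Lrm^1}^{1/d}$. This is sublinear in the quantity to be estimated, so it can be absorbed at once, for any $p$.
\end{enumerate}
The individual devices are classical. Powers of cut-off functions, combined with interpolation and absorption, are a familiar way to obtain local elliptic estimates; see for instance~\cite{Harrabi} and its references. The extra variable in the proof of Lemma~\ref{lem:solve} is a device usually credited to Agmon~\cite{Agmon}. What we contribute is the observation that they suffice for Theorem~\ref{thm:main}.

Later work has gone in other directions. Guerra, Rai\c{t}\u{a} and Schrecker~\cite{GRS} showed that for wide cones the best exponent depends on the cone. Constraints that hold only in an $\Lrm^1$ sense are studied in~\cite{BW,AA}. For first-order operators, heat-flow methods give integrability with \emph{some} exponent $p>1$ without any smallness of the aperture~\cite{GR,DGPR}. None of these results yields the full range of exponents for operators of arbitrary order, and we know of no proof of Theorem~\ref{thm:main} other than the original one.

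\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the two textbook theorems on which the proof relies. Section~\ref{sec:laplace} solves the auxiliary equation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:free}. Section~\ref{sec:counter}, which is not needed for the proofs, contains the example announced in Remark~\ref{rem:statement}.

\section{Preliminaries}\label{sec:prelim}

Our Fourier transform is $\widehat g(\xi)=\int g(x)e^{-\mathrm{i}x\cdot\xi}\,\di x$, and $\Scal$ denotes the Schwartz class. The first result below is~\cite[Theorem~6.2.7]{Grafakos}, applied to each entry of a matrix. The second is contained in~\cite[Theorem~4.12]{AF}.

\begin{theorem}[Mihlin]\label{thm:mihlin}
Let $1<s<\infty$, and let $m\colon\R^d\setminus\{0\}\to\Lin(V,V)$ be smooth with $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for every multi-index $\beta$. Then $g\mapsto(m\widehat g)^\vee$ is bounded on $\Lrm^s(\R^d)$.
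\end{theorem}

\begin{theorem}[Sobolev]\label{thm:sobolev}
Let $j\ge1$ be an integer, $1<s<\infty$ and $s\le r\le\infty$. If $\frac1s-\frac1r<\frac jd$, then $\Wrm^{j,s}(\R^d)$ embeds continuously into $\Lrm^r(\R^d)$.
\end{theorem}

\section{A generalized Laplace operator}\label{sec:laplace}

The following lemma is the only place where~\eqref{eq:ell} is used.

\begin{lemma}\label{lem:solve}
Assume~\eqref{eq:ell} and let $1<s<\infty$. For every $g\in\Scal(\R^d;V)$ there is $w\in\Scal(\R^d;V)$ such that
\begin{equation}\label{eq:dual}
\Acal^*\Acal w+Q(-\Delta)^kw+w=g,\qquad
\|\Delta^kw\|_{\Lrm^s}+\|w\|_{\Wrm^{2k,s}}\le C_0\|g\|_{\Lrm^s},
\end{equation}
with $C_0=C_0(s,d,\Acal,L)$.
\end{lemma}

\begin{proof}
For $(\xi,\tau)\in\R^{d+1}\setminus\{0\}$ put
$\Pbb(\xi,\tau):=\Abb(\xi)^T\Abb(\xi)+|\xi|^{2k}Q+\tau^{2k}\Id$. Then
\[
\Pbb(\xi,\tau)v\cdot v=|\Abb(\xi)v|^2+|\xi|^{2k}|Qv|^2+\tau^{2k}|v|^2.
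\]
If this vanished for some $v\ne0$, we would have $\tau=0$, hence $\xi\ne0$ and $v\in L\cap\ker\Abb(\xi)$, contrary to~\eqref{eq:ell}. So $\Pbb$ is invertible. For $|\alpha|\le2k$, the map $\tau^{2k-|\alpha|}\xi^\alpha\,\Pbb(\xi,\tau)^{-1}$ is thus smooth and $0$-homogeneous on $\R^{d+1}\setminus\{0\}$, and its derivatives of order $j$ are $O(|(\xi,\tau)|^{-j})$. Taking $\tau=1$, we see that $\xi^\alpha\,\Pbb(\xi,1)^{-1}$ satisfies the hypothesis of Theorem~\ref{thm:mihlin}.

Define $\widehat w:=\Pbb(\,\cdot\,,1)^{-1}\widehat g$. This multiplier is real and even, and all its derivatives are bounded, so $w\in\Scal(\R^d;V)$. The equation holds because its symbol is $\Pbb(\xi,1)$, and Theorem~\ref{thm:mihlin} bounds $\|\partial^\alpha w\|_{\Lrm^s}$ by a multiple of $\|g\|_{\Lrm^s}$ for all $|\alpha|\le2k$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
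We may assume $p>1$, since for $p=1$ only absolute continuity is at stake, and this follows from any larger admissible exponent. The condition on $p$ then reads $kp'>d$. Let $C_0$ be the constant of Lemma~\ref{lem:solve} for $s=p'$, and set
\[
\eps:=\frac1{2C_0},\qquad
\delta:=\min\{1,\dist(\Omega',\partial\Omega)\},\qquad
U:=\{x:\dist(x,\Omega')<\delta/2\}.
\]
Below, $C$ denotes constants that depend only on $p,d,\Acal,L$ and $\delta$.

\proofstep{Step 1: Mollification.}
Let $\rho_t\ge0$ be a standard mollifier supported in the ball of radius $t<\delta/2$, and let $u:=\mu\star\rho_t\in\Crm^\infty(U;V)$. By~\eqref{eq:polar}, each value
\[
u(x)=\int\rho_t(x-y)\,\frac{\di\mu}{\di|\mu|}(y)\,\di|\mu|(y)
\]
belongs to the closure of the convex cone $\bigcup_{\lambda\ge0}\lambda\Kcal$, which is contained in $\Ccal_\eps(L)$. Since also $\Acal u=\sigma\star\rho_t$ in $U$, we have
\begin{equation}\label{eq:u}
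|Qu|\le\eps|u|\ \text{ in $U$},\qquad
\|u\|_{\Lrm^1(U)}\le|\mu|(\Omega),\qquad
\|\Acal u\|_{\Lrm^1(U)}\le|\sigma|(\Omega).
\end{equation}

\proofstep{Step 2: The cut-off.}
Choose $\eta\in\Crm_c^\infty(U;[0,1])$ with $\eta=1$ on $\Omega'$ and $\|\eta\|_{\Crm^k}\le C$, and put $\phi:=\eta^{kd}$. Each differentiation lowers the power of $\eta$ by at most one, so
\begin{equation}\label{eq:phi}
|\partial^\beta\phi|\le C\eta^{kd-k}=C\phi^{1-1/d}\qquad\text{for $0\le|\beta|\le k$.}
\end{equation}
(If $d=1$, powers with exponent $1-1/d$ are read as $1$.) We shall estimate
\[
X:=\|\phi u\|_{\Lrm^p(U)},
\]
which is finite because $\phi u$ is smooth and compactly supported.

\proofstep{Step 3: Testing the equation.}
Let $g\in\Scal(\R^d;V)$ with $\|g\|_{\Lrm^{p'}}\le1$, and let $w$ be as in~\eqref{eq:dual} with $s=p'$. Then
\[
\phi g=\Acal^*(\phi\Acal w)+\phi\,Q(-\Delta)^kw+R,\qquad
R:=\phi\Acal^*\Acal w-\Acal^*(\phi\Acal w)+\phi w.
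\]
The derivatives of $w$ of order $2k$ cancel in $R$. Hence, by the Leibniz rule and~\eqref{eq:phi},
\[
|R|\le C\phi^{1-1/d}F,\qquad F:=\sum_{|\alpha|<2k}|\partial^\alpha w|.
\]
We multiply the formula for $\phi g$ by $u$ and integrate by parts to get
\[
\int_U\phi u\cdot g
=\int_U\phi\,\Acal u\cdot\Acal w+\int_U\phi\,Qu\cdot(-\Delta)^kw+\int_Uu\cdot R
=:\mathrm{I}+\mathrm{II}+\mathrm{III}.
\]
Since $kp'>d$, Theorem~\ref{thm:sobolev} gives $\|\Acal w\|_{\Lrm^\infty}\le C\|w\|_{\Wrm^{2k,p'}}\le C$. Together with~\eqref{eq:u}, \eqref{eq:dual} and the choice of $\eps$, this yields
\[
|\mathrm{I}|\le C|\sigma|(\Omega),\qquad
|\mathrm{II}|\le\eps X\|\Delta^kw\|_{\Lrm^{p'}}\le\tfrac12X.
\]
For the last term define $r$ by $\frac1r=\frac{1-1/d}{p'}$. Then $\frac1{p'}-\frac1r=\frac1{dp'}<\frac1d$, so Theorem~\ref{thm:sobolev} gives $\|F\|_{\Lrm^r}\le C\|w\|_{\Wrm^{2k,p'}}\le C$. As $\frac{1-1/d}{p}+\frac1d+\frac1r=1$, the inequalities of H\"older and Young show that
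\[
|\mathrm{III}|\le C\int_U|\phi u|^{1-1/d}\,|u|^{1/d}\,F
\le CX^{1-1/d}\|u\|_{\Lrm^1(U)}^{1/d}
\le\tfrac14X+C|\mu|(\Omega).
\]

\proofstep{Step 4: Conclusion.}
Taking the supremum over $g$, we find $X\le\frac34X+C(|\mu|(\Omega)+|\sigma|(\Omega))$. Therefore
\[
\|\mu\star\rho_t\|_{\Lrm^p(\Omega')}\le X\le C\bigl(|\mu|(\Omega)+|\sigma|(\Omega)\bigr)
\]
uniformly in $t$. As $t\to0$, the maps $\mu\star\rho_t$ converge to $\mu$ as distributions on $\Omega'$. Weak compactness in $\Lrm^p(\Omega';V)$ and lower semicontinuity of the norm give $\mu\in\Lrm^p(\Omega';V)$ and~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The inequality $kp'>d$ served only to bound $\mathrm{I}$, and $\mathrm{I}=0$ when $\sigma=0$.
\end{proof}

\begin{remark}[The limiting exponent]
A separate result,~\cite[Theorem~1.4]{ADHRS}, reaches $p=d/(d-k)$ when $k<d$ and $\Acal$ is also canceling and of constant rank. Again only the term $\mathrm{I}$ is affected. In this case $\Acal w$ is bounded in $\Wrm^{k,d/k}(\R^d)\hookrightarrow\Wrm^{1,d}(\R^d)$, and the linear estimate~\cite[Theorem~5.3]{ADHRS}, applied to $u$ with the test function $\phi\Acal w$, bounds $|\mathrm{I}|$ by a multiple of $|\mu|(\Omega)+|\sigma|(\Omega)$. We do not reprove that linear estimate, which plays no part in Theorem~\ref{thm:main}.
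\end{remark}

\section{A counterexample}\label{sec:counter}

For a convex set $\Kcal$ that is not a cone, a condition on $\Kcal\cap S_V$ alone cannot replace the inclusion in~\eqref{eq:polar}. This follows from the example that is used in~\cite[Section~7]{ADHRS} to rule out two-sided cones.

\begin{example}\label{ex:slab}
Let $d=2$, $V=\R^{2\times2}$ and $\Acal=\curl$, and let $L$ be the plane of conformal matrices. The wave cone consists of the matrices of rank at most one, so~\eqref{eq:ell} holds. Given $p\in(1,2)$ and $\eps>0$, let $\kappa:=\min\{\eps,p-1\}$. By~\cite[Theorem~3.18]{AFS}, there is a map $f\in\Wrm^{1,1}(\Omega;\mathbb{C})$ on the unit disc $\Omega$ such that $|f_{\bar z}|\le\kappa|f_z|$ almost everywhere, while $|Df|^{1+\kappa}$ is not integrable on any ball. The measure $\mu=Df$ is curl-free, and $\dist(Df,L)\le\kappa|Df|$. Its polar thus lies in the slab
\[
\Kcal:=\{v\in V:\dist(v,L)\le\eps\},
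\]
which is convex and all of whose unit vectors are within $\eps$ of $L$. Yet $\mu$ does not belong to $\Lrm^p$ on any ball.
\end{example}

\end{document}
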